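\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbf{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the lower bound $2n+2$ for closed geodesics on
bumpy Finsler compact space forms $S^{2n+1}/\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $M=S^{2n+1}/\Gamma$ be a compact space form with a bumpy Finsler metric whose
reversibility $\lambda$ and flag curvature $K$ satisfy
$(\frac{\lambda}{1+\lambda})^2<K\le1$. H.~Liu proved that if $M$ has only finitely many
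prime closed geodesics, then it has $2n+2$ distinct contractible closed geodesics of even
Morse index, $2n$ of which are non-hyperbolic. In this paper we give a short proof of this
theorem. It needs no resonance identity and no symplectic normal forms, and it uses a single
index jump, which we derive from Bott's formula. The closed geodesics are then counted by
comparing the Morse inequalities on three intervals of equal length.}
\end{abstract}

\section{Introduction}

Let $M=S^{2n+1}/\Gamma$, where $n\ge1$ and $\Gamma$ is a finite group of isometries acting
freely on the sphere, and let $F$ be a Finsler metric on $M$. Our subject is the lower bound
for the number of closed geodesics on $(M,F)$ obtained by Liu in \cite{Liu}. We show that it
follows by a short counting argument from classical facts about closed geodesics.

The $m$-th iterate of a closed geodesic $c:S^1=\R/\Z\to M$ is $c^m(t)=c(mt)$. Closed
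geodesics are always non-constant, and those which are not proper iterates are
{\it prime}. Likewise, a contractible closed geodesic is {\it minimal} when it is not a proper
iterate of a contractible one. As in \cite{Liu}, two prime, or two minimal, closed geodesics
count as {\it distinct} unless they differ by a shift of the parameter. Since $\pi_1(M)=\Gamma$
is finite, every prime closed geodesic has a first contractible iterate. This gives a bijection
from the prime closed geodesics to the contractible minimal ones.

We write $i(c)$ for the Morse index of $c$ and $P_c$ for its linearized Poincar\'e map, so that
$P_{c^m}=P_c^m$. If $P_c$ has no eigenvalue on the unit circle $\U$, then $c$ is
{\it hyperbolic}. The metric is {\it bumpy} if no $P_c$ has the eigenvalue $1$; as iterates are
included, no $P_c$ then has a root of unity as an eigenvalue. The {\it reversibility} of $F$ is
$\lambda=\max\{F(-v)\mid F(v)=1\}$.

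In 1973, Katok \cite{Kat} found Finsler metrics on $S^{2n+1}$ with exactly $2n+2$ prime closed
geodesics (cf.\ Ziller \cite{Zil}). Wang \cite{Wan} showed in 2012 that a bumpy metric on
$S^{2n+1}$ with flag curvature $(\frac{\lambda}{1+\lambda})^2<K\le1$ has at least this many. In
2016, Duan, Long and Wang \cite{DLW} weakened the hypothesis to $i(c)\ge2$ and added conclusions
on index parity and non-hyperbolicity. Their method was carried over to Reeb flows by Ginzburg,
G\"urel and Macarini \cite{GGM}, and was extended in 2026 by Abreu and Macarini \cite{AM} and by
Xie \cite{Xie}.

For space forms one cannot simply lift to the sphere, because several closed geodesics there may
have the same projection. Taimanov \cite{Tai} and Liu, Long and Xiao \cite{LLX} studied the
non-contractible loops in $M$. Working with contractible loops, Liu and Qi \cite{LQ} recently
obtained $n+3$ closed geodesics for bumpy metrics whose contractible closed geodesics have
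positive index. The earlier result of Liu, which we reprove here, is the following.

\begin{theorem}[Theorem 1.2 of \cite{Liu}]\label{main}
Let $F$ be a bumpy Finsler metric on $M=S^{2n+1}/\Gamma$ with
$\left(\frac{\lambda}{1+\lambda}\right)^2<K\le1$. Suppose that $(M,F)$ has only finitely many
distinct contractible minimal closed geodesics. Then at least $2n+2$ of them have even Morse
index, and at least $2n$ of these are non-hyperbolic.
\end{theorem}

\begin{remark}
As in \cite{Liu}, the curvature is used only to ensure that contractible closed geodesics have
index at least $2$, and all iterates of the geodesics found have even index. For cyclic $\Gamma$,
Katok's metrics descend to $M$ and show that the number $2n+2$ is sharp.
\end{remark}

The proof in \cite{Liu} follows the scheme of \cite{DLW}. After computing the Betti numbers of
the contractible loop space, it establishes a resonance identity for the mean indices. It then
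applies the enhanced common index jump theorem, and evaluates the alternating sum of all Morse
type numbers up to the jump by means of that identity. This yields $n$ closed geodesics. Another
$n$ come from a second, complementary jump, which is matched with the first through splitting
numbers. The proofs in \cite{GGM,AM,Xie,LQ} also depend on resonance identities.

Our proof uses neither a resonance identity nor a second jump. On each side of a single jump, the
Morse type numbers repeat those of an initial interval $[2,b]$, except that each prime closed
geodesic may contribute one extra iterate. The Betti numbers also repeat, with a surplus of $n$ on
each side. We choose $b$ so that the Morse inequality on $[2,b]$ is as close to an equality as
possible. On both sides, the surplus then has to be supplied by the extra iterates.

The ideas we borrow are these. The index jump (\ref{jump}) is the easy non-degenerate part of
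the theorems of Long and Zhu \cite{LZ} and of \cite{DLW}; see also Theorem 5.1 of Ginzburg and
G\"urel \cite{GG}. We prove what we need of it, by the same simultaneous approximation. Sorting the
geodesics into those above, below and at the jump comes from \cite{DLW}. The comparison of two
intervals related by an index jump, at a minimum of the Morse remainder, appears in recent work of
Fan and Zhao \cite{FZ} on star-shaped hypersurfaces. There it gives lower bounds for Morse type
numbers, which are turned into a count of prime orbits through asymptotic densities. Here we use
one minimum for both sides of the jump and read off the number $2n+2$ directly.

The paper has four further sections. Section 2 recalls the Morse inequalities and Rademacher's
index estimate. In Section 3 we derive the index jump from Bott's formula, and in Section 4 we
obtain the Betti numbers from those of the sphere by a transfer argument. Section 5 contains the
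proof of Theorem \ref{main}. The results on closed geodesics that we quote are Lemmas
\ref{morse}, \ref{pinch}, \ref{bott} and \ref{sphere}, all of which are classical.

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The integer part and the fractional part of
$x\in\R$ are $[x]$ and $\{x\}$. All homology has coefficients in $\Q$.

\section{Morse theory for contractible closed geodesics}

Let $\Lambda M$ be the space of $H^1$-loops in $M$, on which $S^1$ acts by shifting the parameter.
Let $\Lambda_eM$ be the component of contractible loops and $\Lambda^0M$ the set of constant loops.
The contractible closed geodesics are the non-constant critical points on $\Lambda_eM$ of the energy
$E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2\,dt$. Put
\[
\beta_p=\dim H^{S^1}_p(\Lambda_eM,\Lambda^0M),
\]
where $H_*^{S^1}$ is the homology of the Borel construction $X\times_{S^1}ES^1$. Non-constant loops
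have finite isotropy groups, so over $\Q$ this is also the homology of the quotient pair
$(\Lambda_eM/S^1,\Lambda^0M/S^1)$, in terms of which the results below are often stated.

\begin{definition}
Let $c$ be a prime closed geodesic, contractible or not. We call $c^m$ {\it good} if it is
contractible and $i(c^m)-i(c)$ is even. The {\it Morse type number} $M_p$ is the number of good
iterates of index $p$, counted up to shifts of the parameter.
\end{definition}

For a bumpy metric, the $S^1$-critical module of $c^m$ is one copy of $\Q$ in degree $i(c^m)$ if
$i(c^m)-i(c)$ is even, and is zero otherwise (Satz 6.11 of \cite{Rad92}). Here $c$ must be the
prime geodesic, and not its first contractible iterate (cf.\ Proposition 2.1 of \cite{LQ}). The
Morse inequalities for $E$ on $(\Lambda_eM,\Lambda^0M)$ therefore take the following form.

\begin{lemma}[cf.\ \cite{Rad89,Rad92} and Theorem I.4.3 of \cite{Cha}]\label{morse}
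If $F$ is bumpy and every $M_p$ is finite, then there are $Q_p\in\N_0$, with $Q_{-1}=0$, such that
\begin{equation}\label{rel}
M_p=\beta_p+Q_{p-1}+Q_p,\qquad p\in\N_0.
\end{equation}
\end{lemma}

The curvature enters through Rademacher's estimate.

\begin{lemma}[cf.\ Theorem 3 and Lemma 3 of \cite{Rad04}]\label{pinch}
On a compact simply connected Finsler manifold of dimension $d\ge3$ with
$\left(\frac{\lambda}{1+\lambda}\right)^2<K\le1$, every closed geodesic has Morse index at least
$d-1$.
\end{lemma}

A contractible closed geodesic on $M$ lifts to a closed geodesic of the same index on $S^{2n+1}$,
and the lifted metric has the same reversibility and curvature bounds. So the hypotheses of Theorem
\ref{main} imply the following condition, which is all that we assume from now on.

\medskip
\noindent{\bf (H)} {\it The metric $F$ is bumpy, it has finitely many distinct prime closed
geodesics $c_1,\dots,c_q$, and every contractible closed geodesic has index at least $2$.}

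\section{Bott's formula and a common index jump}

\begin{lemma}[Bott \cite{Bot}; cf.\ \cite{Rad92,Lon}]\label{bott}
For every closed geodesic $c$ there is a function $I_c:\U\to\N_0$, locally constant away from the
eigenvalues of $P_c$, such that $I_c(\bar z)=I_c(z)$ and
\[
i(c^m)=\sum_{z^m=1}I_c(z),\qquad m\in\N.
\]
\end{lemma}

Let $c$ be one of the $c_k$. Since $F$ is bumpy, the eigenvalues of $P_c$ on $\U$ are
$e^{\pm2\pi\sqrt{-1}\theta}$, where $\theta$ runs through a finite set $\Theta(c)$ of irrational
numbers in $(0,\frac12)$. Put $a=I_c(-1)$, and let $s_\theta\in\Z$ be the amount by which
$I_c(e^{2\pi\sqrt{-1}x})$ drops as $x$ increases through $\theta$. Then
\[
I_c(e^{2\pi\sqrt{-1}x})=a+\sum_{\theta\in\Theta(c),\ \theta>|x|}s_\theta,
\qquad |x|\le\tfrac12,\quad |x|\notin\Theta(c).
\]
The interval $(-\theta,\theta)$ contains $2[m\theta]+1$ multiples of $1/m$. Hence Lemma \ref{bott}
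gives
\begin{equation}\label{iter}
i(c^m)=am+\sum_{\theta\in\Theta(c)}s_\theta\bigl(2[m\theta]+1\bigr)
=m\,\hat i(c)+\sum_{\theta\in\Theta(c)}s_\theta\,\psi(m\theta),
\end{equation}
where $\psi(x)=1-2\{x\}$, and the mean index $\hat i(c)=a+2\sum s_\theta\theta$ is the average of
$I_c$ over $\U$. The function $\psi$ is $1$-periodic with $|\psi|\le1$, and on $\R\setminus\Z$ it is
odd and continuous.

\begin{lemma}\label{basic}
Under (H), every prime closed geodesic $c$ has the following properties.

(i) $\hat i(c)>0$. Consequently all the numbers $M_p$ are finite.

(ii) If $m'\equiv\pm m\pmod{2|\Gamma|}$, then $c^{m'}$ is good if and only if $c^m$ is good.

(iii) If $c^m$ is good for some even $m$, then the indices of all iterates of $c$ have the same
parity.
\end{lemma}

\begin{proof}
The iterate $c^{|\Gamma|}$ is contractible, so its index is positive. Thus the non-negative function
$I_c$ is positive at some root of unity, and therefore on an arc. This proves (i). By (\ref{iter}),
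$i(c^m)-i(c)\equiv a(m-1)\pmod2$. Moreover, $c^m$ is contractible exactly when $m$ is a multiple of
the order of $c$ in $\pi_1(M)$, and this order divides $|\Gamma|$. These two facts give (ii). In
(iii), the number $a$ must be even, which proves the claim.
\end{proof}

\begin{proposition}\label{repeat}
Assume (H) and let $b\in\N$. There exist $D\in2n\N$ with $D>b+2n$, and
$m_1,\dots,m_q\in2|\Gamma|\N$, such that
\begin{equation}\label{count}
M_{D+j}=M_{|j|}+A_j,\qquad |j|\le b,
\end{equation}
where $A_j=\#\{k\mid c_k^{m_k}\text{ is good and }i(c_k^{m_k})=D+j\}$, and such that
$i(c_k^{m_k})=D$ whenever $c_k$ is hyperbolic.
\end{proposition}

\begin{proof}
By (\ref{iter}) there is a constant $C$ with $|i(c_k^m)-m\,\hat i(c_k)|\le C$ for all $k$ and $m$.
Fix $L\in\N$ with $L\,\hat i(c_k)>b+C+1$ for all $k$.

Put $x_k=n/(|\Gamma|\,\hat i(c_k))$. By Dirichlet's approximation theorem, there is a sequence of
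integers $t\to+\infty$ along which the finitely many numbers $tx_k$ and $tx_k\theta$, with
$\theta\in\Theta(c_k)$, all tend to $0$ modulo $1$. Let $D=2nt$, and let $m_k$ be $2|\Gamma|$ times
the integer nearest to $tx_k$. Then $m_k-2|\Gamma|tx_k\to0$, and so
\[
m_k\,\hat i(c_k)-D\to0,\qquad m_k\theta\to0\pmod 1\quad\text{for }\theta\in\Theta(c_k).
\]
For fixed $m\in\N$ the numbers $m\theta$ are irrational. Hence (\ref{iter}) and the properties of
$\psi$ give
\[
i(c_k^{m_k\pm m})-D\ \longrightarrow\
\pm m\,\hat i(c_k)+\sum_{\theta\in\Theta(c_k)}s_\theta\,\psi(\pm m\theta)=\pm\,i(c_k^m).
\]
If $c_k$ is hyperbolic, then $\Theta(c_k)$ is empty, and also $i(c_k^{m_k})-D\to0$. A convergent
sequence of integers is eventually constant. So we may fix $t$ so large that $D>b+2n$, that
$m_k>L$ and $|m_k\,\hat i(c_k)-D|\le1$ for all $k$, that $i(c_k^{m_k})=D$ for hyperbolic $c_k$, and
that
\begin{equation}\label{jump}
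i(c_k^{m_k\pm m})=D\pm i(c_k^m),\qquad 1\le m\le L,\quad 1\le k\le q.
\end{equation}

For $m>L$, the choice of $L$ gives $i(c_k^m)>b$, and also $|i(c_k^{m_k\pm m})-D|>b$ whenever
$m_k\pm m\ge1$. These iterates thus contribute to neither side of (\ref{count}). For $1\le m\le L$,
Lemma \ref{basic}(ii) shows that $c_k^{m_k\pm m}$ is good exactly when $c_k^m$ is good, and in that
case $i(c_k^m)>0$ by (H). So for $1\le j\le b$ and either sign, (\ref{jump}) shows that
$c_k^m\mapsto c_k^{m_k\pm m}$ is a bijection from the good iterates of index $j$ to the good iterates
of index $D\pm j$ other than $c_1^{m_1},\dots,c_q^{m_q}$. It also shows that every good iterate of
index $D$ is one of the $c_k^{m_k}$. As $M_0=0$, this proves (\ref{count}).
\end{proof}

\section{Betti numbers for spheres and compact space forms}

In this section we write $S=S^{2n+1}\subset\C^{n+1}$.

\begin{lemma}[cf.\ \cite{Hin} and Theorem 2.4, Remark 2.5 of \cite{Rad89}]\label{sphere}
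For $p\in\N_0$,
\begin{equation}\label{betti}
\dim H_p^{S^1}(\Lambda S,\Lambda^0S)=
\begin{cases}
2,&\text{if }p\in\{4n,6n,8n,\dots\},\\
1,&\text{for all other even }p\ge2n,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

The next statement is contained in Proposition 4.1 of \cite{Liu}, where it is derived by taking
$\Gamma$ to commute with the rotations that define a Katok metric. The standard transfer argument
needs no such condition.

\begin{proposition}\label{transfer}
For $M=S/\Gamma$, the numbers $\beta_p$ are given by the right-hand side of (\ref{betti}).
\end{proposition}

\begin{proof}
A loop in $M$ is contractible exactly when its lifts to $S$ are closed. So $(\Lambda_eM,\Lambda^0M)$
is the quotient of $(\Lambda S,\Lambda^0S)$ by a free action of $\Gamma$ which commutes with that of
$S^1$. On Borel constructions we obtain a regular covering with deck group $\Gamma$. Sending a
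singular simplex to the sum of its lifts identifies the relative chains of the base with the
$\Gamma$-invariant relative chains of the cover. Taking invariants is exact over $\Q$, and hence
\[
H_*^{S^1}(\Lambda_eM,\Lambda^0M)\cong H_*^{S^1}(\Lambda S,\Lambda^0S)^{\Gamma}.
\]
An element $g\ne e$ of $\Gamma$ has no fixed point. Thus the maps
$x\mapsto\frac{(1-s)gx-sx}{|(1-s)gx-sx|}$, $0\le s\le1$, form a smooth homotopy from $g$ to
$-\mathrm{id}$, and the maps $x\mapsto-e^{\pi\sqrt{-1}s}x$ join $-\mathrm{id}$ to $\mathrm{id}$.
Composing loops with these maps gives $S^1$-equivariant homotopies of the pair
$(\Lambda S,\Lambda^0S)$. So $\Gamma$ acts trivially on $H_*^{S^1}(\Lambda S,\Lambda^0S)$, and Lemma
\ref{sphere} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

As shown in Section 2, condition (H) holds. By Lemma \ref{basic}(i) we may use (\ref{rel}), and
$M_1=0$ gives $Q_1=0$. For even integers $2\le u\le v$, the alternating sum of (\ref{rel})
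telescopes:
\begin{equation}\label{window}
W[u,v]:=\sum_{p=u}^{v}(-1)^p(M_p-\beta_p)=Q_{u-1}+Q_v.
\end{equation}

\medskip
\noindent{\bf Step 1.} {\it There is an even $b\ge2n$ such that $W[u,v]\ge W[2,b]$ for all even
$2\le u\le v$ with $v\ge2n$.}

\medskip
The $Q_p$ are non-negative integers, so among the even $b\ge2n$ we can choose one for which $Q_b$
is smallest. Then (\ref{window}) gives $W[u,v]\ge Q_v\ge Q_b=W[2,b]$.

\medskip
Let $D$, $m_k$ and $A_j$ be given by Proposition \ref{repeat} for this $b$.

\medskip
\noindent{\bf Step 2.} {\it We have}
\begin{equation}\label{three}
A_0\ge2,\qquad\sum_{j=2}^b(-1)^jA_j\ge n,\qquad\sum_{j=2}^b(-1)^jA_{-j}\ge n.
\end{equation}

Since $D$ is a multiple of $2n$ and $D-b>2n$, Proposition \ref{transfer} gives $\beta_D=2$ and, for
$2\le j\le b$,
\begin{equation}\label{surplus}
\beta_{D\pm j}=\beta_j+
\begin{cases}
1,&\text{if }j\in\{2,4,\dots,2n\},\\
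0,&\text{otherwise.}
\end{cases}
\end{equation}
By (\ref{count}) and (\ref{rel}) we get $A_0=M_D\ge\beta_D=2$. Now subtract (\ref{surplus}) from
(\ref{count}), multiply by $(-1)^j$ and sum over $2\le j\le b$. As $D$ is even and $b\ge2n$, the
result is
\begin{align*}
\sum_{j=2}^b(-1)^jA_{j}-n&=W[D+2,D+b]-W[2,b],\\
\sum_{j=2}^b(-1)^jA_{-j}-n&=W[D-b,D-2]-W[2,b].
\end{align*}
Both right-hand sides are non-negative by Step 1. This proves (\ref{three}).

\medskip
\noindent{\bf Step 3.} {\it There are $2n+2$ distinct contractible minimal closed geodesics of even
index, $2n$ of which are non-hyperbolic.}

\medskip
Consider those $k$ for which $c_k^{m_k}$ is good and has even index. The terms of (\ref{three}) with
odd $j$ are non-positive. Hence at least $n$ of these $k$ satisfy $i(c_k^{m_k})>D$, at least $n$
satisfy $i(c_k^{m_k})<D$, and at least two satisfy $i(c_k^{m_k})=D$. This gives $2n+2$ distinct prime
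closed geodesics. Since the $m_k$ are even, all their iterates have even index by Lemma
\ref{basic}(iii). The $2n$ geodesics with $i(c_k^{m_k})\ne D$ are non-hyperbolic by Proposition
\ref{repeat}, and so are their iterates. The first contractible iterates of these $2n+2$ prime closed
geodesics are the ones required, and Theorem \ref{main} is proved. \hfill$\Box$

\end{document}
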